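\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\e}{{\mathrm e}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\1}{\mathbf 1}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fC}{{\mathfrak C}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\less}{\lesssim}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newtheorem*{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
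\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{\bf A short proof of the convergence of the rescaled Whittaker stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Whittaker SDEs describe Gaussian fluctuations of a two-dimensional growing surface. Chen proved that, after rescaling and modulo constants, they converge to the stationary additive stochastic heat equation run in inverted time, both in covariance and as distribution-valued processes. We give a short proof of the full theorem. The covariance limit, including its divergent constant, follows by dominated convergence once a single Poisson term is subtracted. Tightness follows from It\^o's formula: when the drift is moved onto the test function, its divergent parts cancel by Taylor's theorem.
\smallskip

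\noindent\emph{Keywords:} Surface growth; additive stochastic heat equation; binomial distributions; tightness.
\smallskip

\noindent\emph{Mathematics Subject Classification (2020):} 60F17, 60H15, 60K35.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
The $q$-Whittaker process of Borodin and Corwin \cite{BC} is a system of interlacing particles which can be read as a randomly growing surface. By letting $q\to1$ and then passing to large times, Borodin, Corwin and Ferrari \cite{BCF} derived linear SDEs for its fluctuations. These {\bf Whittaker SDEs} are indexed by the pairs of integers $a=(a_1,a_2)$ with $1\le a_1\le a_2$:
\begin{align}\label{SDE}
\d\xi_t(a)=\frac{a_1-1}{t}\big[\xi_t(a-(1,1))-\xi_t(a)\big]\d t
+\frac{a_2-a_1}{t}\big[\xi_t(a-(0,1))-\xi_t(a)\big]\d t+\d B_t(a),
\end{align}
where the $B(a)$ are independent standard Brownian motions.

The interest of \eqref{SDE} comes from the anisotropic Kardar--Parisi--Zhang class. Wolf \cite{Wolf} predicted that surfaces in this class fluctuate on large scales like the solution of the two-dimensional additive stochastic heat equation
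\begin{align}\label{SHE}
\partial_tX=\tfrac12\Delta X+\dot W,
\end{align}
with $\dot W$ a space-time white noise. For $q=0$, Borodin and Ferrari \cite{BF} obtained the Gaussian free field at a fixed time. For \eqref{SDE}, limits of space-time covariances were computed from contour integrals in \cite{BCF} and matched with \eqref{SHE}. A related model on the torus is treated in \cite{BCT,Chen19}. Convergence of \eqref{SDE} at the level of processes is due to Chen \cite{Chen}, whose main result is the following. Here $\zeta$ is the stochastic integral part of the solution of \eqref{SDE}, and $\Sigma(m_1,m_2)=(m_1+1,m_1+m_2+1)$.

\begin{mthm}[Chen; informal version]
Let $X$ be the stationary solution of \eqref{SHE}. As $N\to\infty$,
\[
\zeta_{Nt}\Big(\Sigma\big(\lfloor Nt+N^{1/2}tx_1\rfloor,\lfloor Nt+N^{1/2}tx_2\rfloor\big)\Big)\longrightarrow X(x,t^{-1}),\qquad x\in\R^2,\ t>0,
\]
in two senses. {\rm(1)} The covariances converge pointwise after an explicit constant $\fC_N$ is subtracted. {\rm(2)} The processes converge in law, as paths of tempered distributions modulo constants.
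\end{mthm}

The purpose of this paper is to give a short proof. The precise statements are Theorems~\ref{thm:covar}, \ref{thm:weak} and~\ref{thm:process}. They contain Theorems~3.2, 4.3 and~4.5 of \cite{Chen}, respectively, with the same hypotheses and the same constant. (We follow the numbering of the arXiv version.)

We keep the starting point of \cite{Chen}, which builds on \cite[Lemma~5.7]{BCF}: the covariance is an integral of probabilities that two binomial variables coincide. In \cite{Chen} this integral is cut at points depending on $N$. A Stein--Chen bound is used near the ends, local limit theorems with rates are used in between, and the pieces are matched. We subtract instead one Poisson term over the whole interval. This term does not depend on the spatial variables and carries the entire divergence. The remaining integrand has an integrable majorant independent of $N$ (Proposition~\ref{prop:dom}), so no rate in the central limit theorem and no matching are needed. The estimates use Fourier inversion, the classical route to local limit theorems \cite[Chapter~XV]{Feller}, which is also a tool in \cite{Chen}.

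The larger saving is in tightness. The proof in \cite[Section~5]{Chen} differentiates the two-time covariance. Divergent terms appear, and are cancelled by binomial integration by parts and recursions for independent sums. We return to the SDE and split the tested field into a drift and a martingale, as is customary for fluctuation fields since Holley and Stroock \cite{HS}; see also \cite[Chapter~11]{KL}. The point is that the drift is exactly the same field, at the same time, tested against an explicit function of integral zero (Lemma~\ref{lem:Ito}). In that function, the divergent terms are a difference quotient and the corresponding derivative of the original test function, and Taylor's theorem cancels them. Thus tightness needs only the equal-time case of the majorant above.
\medskip

\noindent{\bf Organization.} Section~\ref{sec:SDE} defines the process and derives its covariance. Section~\ref{sec:covar} proves the pointwise limit. Section~\ref{sec:SHE} passes to test functions and reduces convergence in law to an increment bound, which is proved in Section~\ref{sec:tight}. No result of \cite{BCF} or \cite{Chen} is assumed. Apart from textbook facts, we use only Mitoma's tightness criterion \cite{Mitoma}, as does \cite{Chen}.
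\smallskip

\noindent{\bf Convention for constants.} Throughout, $0<T_0<T_1<\infty$ are arbitrary. The letter $C$ denotes a finite constant depending only on $T_0$, $T_1$ and any displayed arguments; its value may vary. We use $\less$ for an inequality up to an absolute constant.

\section{The Whittaker SDEs}\label{sec:SDE}
We recall the binomial representation of \cite[Section~2]{Chen}, with its short derivation. Relabel the sites and the Brownian motions by $m\in\Z_+^2=\{0,1,\dots\}^2$ through the bijection $a=\Sigma m$, and let $e_1,e_2$ be the unit vectors. Then \eqref{SDE} becomes
\begin{align}\label{SDE:Z}
\d Z_t(m)=t^{-1}AZ_t(m)\,\d t+\d B_t(m),\qquad Af(m)=\sum_{j=1}^2m_j\big[f(m-e_j)-f(m)\big].
\end{align}
The operator $A$ is the generator of the sizes of two populations whose members die independently at rate one. Hence, if $S_k(p)$ denotes a binomial variable with parameters $(k,p)$ under an auxiliary probability $\bP$,
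\[
\e^{\tau A}(m,n)=\prod_{j=1}^2\bP\big(S_{m_j}(\e^{-\tau})=n_j\big),\qquad \tau\ge0.
\]
The process of the theorem, $Z_t(m)=\zeta_t(\Sigma m)$, is by definition the centered Gaussian process
\begin{align}\label{def:Z}
Z_t(m)=\sum_{n\in\Z_+^2}\int_0^t\e^{\ln(t/r)A}(m,n)\,\d B_r(n).
\end{align}
On each finite set $\{m_1+m_2<L\}$, the operator $A$ is a matrix and $Z_t=t^A\int_0^tr^{-A}\d B_r$, where $r^{-A}$ is a stochastic matrix for $r\le1$. So $Z$ is continuous on $(0,\infty)$ and satisfies \eqref{SDE:Z} by the product rule. With $S'$ an independent copy of $S$, It\^o's isometry gives
\begin{align}\label{cov:Z}
\Cov[Z_s(m);Z_t(m')]=\int_0^s\prod_{j=1}^2\bP\big(S_{m_j}(r/s)=S'_{m_j'}(r/t)\big)\,\d r,\qquad 0<s\le t.
\end{align}
In particular,
\begin{align}\label{var:Z}
\E[Z_t(m)^2]\le t.
\end{align}

For an integer $N\ge1$, put $D_N=[-N^{1/2},\infty)^2$ and $u_j(x,t)=Nt+N^{1/2}tx_j$. The rescaled field is
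\begin{align}\label{def:zetaN}
\zeta^N(x,t)=Z_{Nt}\big(\lfloor u_1(x,t)\rfloor,\lfloor u_2(x,t)\rfloor\big),\qquad x\in D_N,\ t>0.
\end{align}
We set $\zeta^N(x,t)=0$ for $x\notin D_N$.

\section{Limit of the covariance function}\label{sec:covar}
Let $Q_\tau(z)=(2\pi\tau)^{-1}\e^{-|z|^2/(2\tau)}$ be the heat kernel on $\R^2$, and let $G$ be a standard normal vector in $\R^2$. As in \cite{BCF}, we express the limit through the smoothed logarithm
\[
\Gamma_\tau(z)=-\frac1{2\pi}\bE\big[\ln|z+\tau^{1/2}G|\big],\qquad \tau\ge0,\ z\in\R^2,\ (\tau,z)\ne(0,0).
\]
This function is continuous on its domain. Since $\Gamma_\tau=Q_\tau*\Gamma_0$ and $-\Delta\Gamma_0=\delta_0$, we have
\begin{align}\label{Gamma}
\partial_\tau\Gamma_\tau(z)=-\tfrac12Q_\tau(z),\qquad
\Gamma_{r\tau}(r^{1/2}z)=\Gamma_\tau(z)-\frac{\ln r}{4\pi},\qquad r,\tau>0.
\end{align}
Next, let $\fp(\lambda)$ be the probability that two independent Poisson variables of mean $\lambda$ are equal. By the standard expansion of the Bessel function $I_0$ \cite[(10.40.1)]{NIST},
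\begin{align}\label{p:asymp}
\fp(\lambda)=\e^{-2\lambda}I_0(2\lambda)=(4\pi\lambda)^{-1/2}\big(1+O(\lambda^{-1})\big),\qquad\lambda\to\infty.
\end{align}
The re-centering constant of \cite{Chen} is
\begin{align}\label{def:CN}
\fC_N=\frac{\ln N}{4\pi}+\int_0^\infty\Big(\fp(r)^2+\frac{\e^{-1/(4r)}-2\cdot\1_{[1,\infty)}(r)}{4\pi r}\Big)\d r.
\end{align}

\begin{thm}\label{thm:covar}
Let $0<s\le t<\infty$ and $x,y\in\R^2$, with $s<t$ or $x\ne y$. Then
\begin{align}
\lim_{N\to\infty}\Big(\Cov[\zeta^N(x,s);\zeta^N(y,t)]-\fC_N\Big)&=\Gamma_{1/s-1/t}(x-y)\label{lim:1}\\
&=\Gamma_{1/s+1/t}(x-y)+\int_0^{1/t}Q_{1/s+1/t-2r}(x-y)\,\d r.\label{lim:2}
\end{align}
\end{thm}

The second equality is the first identity of \eqref{Gamma}, integrated. Writing $\Gamma_{1/s+1/t}=Q_{1/s}*\Gamma_0*Q_{1/t}$ and $Q_{1/s+1/t-2r}=Q_{1/s-r}*Q_{1/t-r}$ turns \eqref{lim:2} into the expression in \cite[Theorem~3.2]{Chen}. It remains to prove \eqref{lim:1}.

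For $x,y\in D_N$ and $0<r<s\le t$, set
\begin{gather*}
m_j=\lfloor u_j(x,s)\rfloor,\qquad m_j'=\lfloor u_j(y,t)\rfloor,\\
Y_j=S_{m_j}(r/s)-S'_{m_j'}(r/t),\qquad \fb_j(r)=N^{1/2}\bP(Y_j=0).
\end{gather*}
If $x$ or $y$ lies outside $D_N$, set $\fb_j(r)=0$. By \eqref{cov:Z},
\begin{align}\label{split}
\Cov[\zeta^N(x,s);\zeta^N(y,t)]=\int_0^{Ns}\fp(r)^2\,\d r+\int_0^s\big[\fb_1(r)\fb_2(r)-N\fp(Nr)^2\big]\d r.
\end{align}
We shall apply dominated convergence to the last integral.

\subsection{An integrable majorant}

\begin{lem}\label{lem:bin}
Let $k,k'\ge1$ and $p,p'\in(0,1)$. Let $\mu$, $v$ and $\chi$ be the mean, the variance and the characteristic function of $Y=S_k(p)-S'_{k'}(p')$.
\smallskip

\noindent{\rm(1$^\circ$)} $|\chi(\theta)|\le\e^{-2v\theta^2/\pi^2}$ for $|\theta|\le\pi$, and $\bP(Y=0)\less v^{-1/2}$.
\smallskip

\noindent{\rm(2$^\circ$)} $\bP(Y=0)\less(1+|\mu|)^{-1}$.
\smallskip

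\noindent{\rm(3$^\circ$)} If $p,p'\le1/4$ and $kp,k'p'\in[\lambda/4,2\lambda]$, then
\[
|\bP(Y=0)-\fp(\lambda)|\less\frac{|kp-\lambda|+|k'p'-\lambda|}{\lambda}+\frac{p+p'}{\lambda^{1/2}}.
\]
\end{lem}

\begin{proof}
For $|\theta|\le\pi$, write $w=\e^{\ii\theta}-1$. Then $w+\bar w=-|w|^2$ and $2|\theta|/\pi\le|w|\le|\theta|$, so that
\begin{align}\label{gauss}
\int_{-\pi}^\pi|w|^\ell\e^{-c|w|^2}\d\theta\less c^{-(\ell+1)/2},\qquad c>0,\ \ell=0,1,2.
\end{align}
We have $\chi(\theta)=(1+pw)^k(1+p'\bar w)^{k'}$, and Fourier inversion gives
\begin{align}\label{inversion}
\bP(Y=0)=\frac1{2\pi}\int_{-\pi}^\pi\chi(\theta)\,\d\theta,\qquad
\fp(\lambda)=\frac1{2\pi}\int_{-\pi}^\pi\e^{\lambda(w+\bar w)}\,\d\theta.
\end{align}

\noindent(1$^\circ$). The identity $|1+pw|^2=1-p(1-p)|w|^2$ implies
\begin{align}\label{modulus}
|\chi(\theta)|\le\e^{-v|w|^2/2}.
\end{align}
Both claims follow.
\smallskip

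\noindent(2$^\circ$). Write $Y=\sum_i\beta_i$, where the $\beta_i$ are independent and either $\beta_i$ or $-\beta_i$ is Bernoulli. If $v_i\le1/4$ is the variance of $\beta_i$, then $|\bE[(\beta_i-\bE\beta_i)\e^{\ii\theta\beta_i}]|=v_i|w|$. Bounding the characteristic function of $Y-\beta_i$ as in \eqref{modulus}, and using $|w|\le2$, we get
\[
\big|\bE[(Y-\mu)\e^{\ii\theta Y}]\big|\le\sum_iv_i|w|\e^{-(v-v_i)|w|^2/2}\le\e^{1/2}v|w|\e^{-v|w|^2/2}.
\]
The average of $\bE[(Y-\mu)\e^{\ii\theta Y}]$ over $[-\pi,\pi]$ is $-\mu\bP(Y=0)$. Hence $|\mu|\bP(Y=0)\less1$ by \eqref{gauss}, and we add the bound $\bP(Y=0)\le1$.
\smallskip

\noindent(3$^\circ$). The integrands in \eqref{inversion} are $\e^z$ and $\e^{z'}$, where $z=k\Log(1+pw)+k'\Log(1+p'\bar w)$ and $z'=\lambda(w+\bar w)$. Since $|\Log(1+h)-h|\le|h|^2$ for $|h|\le1/2$,
\[
|z-z'|\le\big(|kp-\lambda|+|k'p'-\lambda|\big)|w|+2\lambda(p+p')|w|^2.
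\]
Also $v\ge3\lambda/8$, so by \eqref{modulus} both $z$ and $z'$ have real part at most $-\lambda|w|^2/8$. Therefore $|\e^z-\e^{z'}|\le|z-z'|\e^{-\lambda|w|^2/8}$. Now integrate, using \eqref{gauss}.
\end{proof}

\begin{prop}\label{prop:dom}
Let $T_0\le s\le t\le T_1$ and $x,y\in\R^2$, with $s<t$ or $x\ne y$, and put
\[
H=1+|x|^2+|y|^2+\frac1{|x-y|+(t-s)^{1/2}}.
\]
Then for all $N\ge1$ and $0<r<s$,
\begin{align}\label{dom}
\big|\fb_1(r)\fb_2(r)-N\fp(Nr)^2\big|\le\frac{CH}{\sqrt{r(s-r)}}.
\end{align}
\end{prop}

\begin{proof}
The left-hand side is at most $N$, which settles the case $N\le4\max\{|x|^2,|y|^2,1/T_0\}$. Otherwise $x,y\in D_N$, $m_j\in[Ns/4,2Ns]$ and $m_j'\in[Nt/4,2Nt]$. Take $p=r/s$, $p'=r/t$ and $\lambda=Nr$. Then $m_jp,\,m_j'p'\in[\lambda/4,2\lambda]$, and
\begin{align}\label{means}
m_jp=\lambda+N^{1/2}rx_j-\vartheta_jp,\qquad m_j'p'=\lambda+N^{1/2}ry_j-\vartheta_j'p'
\end{align}
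for some $\vartheta_j,\vartheta_j'\in[0,1)$. So the variance $v_j$ and the mean $\mu_j$ of $Y_j$ satisfy
\[
v_j\ge\frac\lambda4(2-p-p')\ge\frac{Nr(t-r)}{4T_1},\qquad 1+|\mu_j|\ge N^{1/2}r|x_j-y_j|.
\]
Lemma~\ref{lem:bin} (1$^\circ$), (2$^\circ$) and \eqref{p:asymp} now give
\begin{align}\label{three}
\fb_j(r)\le\frac C{\sqrt{r(t-r)}},\qquad |x_j-y_j|\,\fb_j(r)\le\frac Cr,\qquad N^{1/2}\fp(Nr)\le\frac C{\sqrt r}.
\end{align}

Suppose that $r\le s/4$. Lemma~\ref{lem:bin} (3$^\circ$) and \eqref{means} yield
\[
|\fb_j(r)-N^{1/2}\fp(Nr)|\le C(1+|x|+|y|).
\]
By \eqref{three}, each of $\fb_1(r)$, $\fb_2(r)$ and $N^{1/2}\fp(Nr)$ is at most $Cr^{-1/2}$. So the left-hand side of \eqref{dom} is at most $CHr^{-1/2}$.

Suppose that $r>s/4$. Then $N\fp(Nr)^2\le C$. By symmetry we may assume $|x_1-y_1|\ge|x-y|/2$. The first two bounds in \eqref{three} give $[(t-s)^{1/2}+|x-y|]\,\fb_1(r)\le C$, and the first gives $\fb_2(r)\le C(s-r)^{-1/2}$. So the left-hand side of \eqref{dom} is at most $CH(s-r)^{-1/2}$.
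\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:covar}]
{\bf Step 1.} We start with the last integral in \eqref{split}. Fix $r\in(0,s)$, and write $z=x-y$ and $\tau(r)=2/r-1/s-1/t>0$. By \eqref{means} and the central limit theorem, $N^{-1/2}Y_j$ converges in law to a normal variable with mean $rz_j$ and variance $r^2\tau(r)=\lim_Nv_j/N$. If $\chi_j$ is the characteristic function of $Y_j$, then
\[
\fb_j(r)=\frac1{2\pi}\int_{|\theta|\le\pi N^{1/2}}\chi_j(N^{-1/2}\theta)\,\d\theta.
\]
Lemma~\ref{lem:bin} (1$^\circ$) dominates the integrand, so $\fb_j(r)$ tends to the density of that normal variable at $0$. Together with \eqref{p:asymp}, this shows that
\[
\fb_1(r)\fb_2(r)-N\fp(Nr)^2\longrightarrow\frac{Q_{\tau(r)}(z)}{r^2}-\frac1{4\pi r}.
\]
By \eqref{Gamma}, the right-hand side is the derivative of
\[
F(r)=\Gamma_{\tau(r)}(z)-\frac{\ln r}{4\pi}=\Gamma_{r\tau(r)}(r^{1/2}z),
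\]
and $F(0+)=\Gamma_2(0)$. Proposition~\ref{prop:dom} and dominated convergence therefore give
\begin{align}\label{second}
\int_0^s\big[\fb_1(r)\fb_2(r)-N\fp(Nr)^2\big]\d r\longrightarrow\Gamma_{1/s-1/t}(z)-\frac{\ln s}{4\pi}-\Gamma_2(0).
\end{align}

\noindent{\bf Step 2.} For the first integral in \eqref{split}, \eqref{p:asymp} shows that, as $\lambda\to\infty$,
\begin{align}\label{first}
\int_0^\lambda\fp(r)^2\d r-\frac{\ln\lambda}{4\pi}\longrightarrow\fA:=\int_0^\infty\Big(\fp(r)^2-\frac{\1_{[1,\infty)}(r)}{4\pi r}\Big)\d r.
\end{align}
Taking $\lambda=Ns$ and adding \eqref{second}, we obtain \eqref{lim:1} with the constant $(4\pi)^{-1}\ln N+\fA-\Gamma_2(0)$ in place of $\fC_N$. The two constants agree. Indeed, $2|G|^2$ is exponential with mean $4$, and $\ln c=\int_0^\infty(\1_{\{r>1/c\}}-\1_{\{r\ge1\}})\,\d r/r$ for $c>0$, so that
\[
-\Gamma_2(0)=\frac{\bE[\ln(2|G|^2)]}{4\pi}=\int_0^\infty\frac{\e^{-1/(4r)}-\1_{[1,\infty)}(r)}{4\pi r}\,\d r.\qedhere
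\]
\end{proof}

\begin{cor}\label{cor:bound}
For $s,t,x,y,H$ as in Proposition~\ref{prop:dom} and all $N\ge1$,
\[
\big|\Cov[\zeta^N(x,s);\zeta^N(y,t)]-\fC_N\big|\le CH.
\]
\end{cor}

\begin{proof}
The left-hand side of \eqref{first} is bounded for $\lambda\ge T_0$, so the first integral in \eqref{split} is within $C$ of $\fC_N$. For the second, integrate \eqref{dom}.
\end{proof}

\begin{rmk}
Although we do not need it, the constant has the closed form $\fC_N=(4\pi)^{-1}\ln(128N)$. To see this, expand $I_0(2r)^2=\sum_n\binom{2n}{n}^2r^{2n}/(2n)!$. With $K$ the complete elliptic integral of the first kind, \cite[(19.5.1), (19.12.1)]{NIST} give, as $\delta\downarrow0$,
\[
\int_0^\infty\e^{-\delta r}\fp(r)^2\d r=\frac{2}{\pi(4+\delta)}K\Big(\frac4{4+\delta}\Big)=\frac{\ln(32/\delta)}{4\pi}+o(1).
\]
Since $\int_1^\infty\e^{-\delta r}\d r/r=-\ln\delta-\gamma+o(1)$, where $\gamma$ is Euler's constant, we find $4\pi\fA=\ln32+\gamma$. Finally, $-4\pi\Gamma_2(0)=\ln4-\gamma$.
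\end{rmk}

\section{Convergence to the stochastic heat equation}\label{sec:SHE}
Let $\cS=\cS(\R^2)$ be the real Schwartz space and $\cS'$ its dual. We give $\cS'$ the strong topology; the results then hold also for the weak topology used in \cite{Chen}.

\subsection{Weak formulation}
For integrable $g$ and $t>0$, define
\begin{align}\label{def:tested}
\zeta_t^N(g)=\int_{\R^2}g(x)\zeta^N(x,t)\,\d x=\sum_{m\in\Z_+^2}[g]_t(m)Z_{Nt}(m).
\end{align}
Here $[g]_t(m)$ is the integral of $g$ over the square $\{x:u(x,t)\in m+[0,1)^2\}$. These squares partition $D_N$ and have side
\[
\vep=\vep_t=\frac1{N^{1/2}t}.
\]
By \eqref{var:Z}, the series converges absolutely in $L^2$ and almost surely. For $\phi\in\cS$, we have
\begin{align}\label{cell}
[\phi]_t(m)=\vep^2\int_{m+[0,1)^2}\phi\big(\vep u_1-N^{1/2},\vep u_2-N^{1/2}\big)\,\d u.
\end{align}
Thus $[\phi]_t(m)$ is smooth in $t$. For fixed $N$, both $[\phi]_t(m)$ and $\partial_t[\phi]_t(m)$ decay faster than any power of $|m|$, uniformly in $t\in[T_0,T_1]$.

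\begin{lem}\label{lem:paths}
For each $N$, almost surely, $t\mapsto\zeta_t^N$ is a continuous map from $(0,\infty)$ to $\cS'$.
\end{lem}

\begin{proof}
Let $Z^*(m)=\sup_{T_0\le t\le T_1}|Z_{Nt}(m)|$. Integrating \eqref{SDE:Z} and using \eqref{var:Z} gives $\E[Z^*(m)]\le C(N)(1+|m|)$. Hence $\sum_m(1+|m|)^{-4}Z^*(m)<\infty$ almost surely. On this event, $\zeta^N(\cdot,t)$ has polynomial growth for all $t\in[T_0,T_1]$, and for every $g\in\cS$ the series in \eqref{def:tested} converges uniformly on $[T_0,T_1]$. This proves weak continuity. Strong continuity follows, since weakly convergent sequences in $\cS'$ converge strongly.
\end{proof}

\begin{thm}\label{thm:weak}
{\rm(1$^\circ$)} For all $\phi_1,\phi_2\in\cS$ and $0<s\le t<\infty$,
\[
\lim_{N\to\infty}\Big(\Cov[\zeta_s^N(\phi_1);\zeta_t^N(\phi_2)]-\fC_N\int\phi_1\int\phi_2\Big)=\iint\phi_1(x)\phi_2(y)\Gamma_{1/s-1/t}(x-y)\,\d x\,\d y.
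\]
{\rm(2$^\circ$)} If $g$ is measurable, $\int g=0$ and $|g(x)|\le(1+|x|)^{-5}$, then $\E[\zeta_t^N(g)^2]\le C$ for all $N\ge1$ and $t\in[T_0,T_1]$.
\end{thm}

\begin{proof}
By \eqref{var:Z} and Fubini's theorem, for integrable $\phi_1,\phi_2$ the expression under the limit equals
\[
\iint\phi_1(x)\phi_2(y)\big(\Cov[\zeta^N(x,s);\zeta^N(y,t)]-\fC_N\big)\,\d x\,\d y.
\]
By Corollary~\ref{cor:bound}, the last factor is at most $C(1+|x|^2+|y|^2+|x-y|^{-1})$ in absolute value. This function is integrable against $(1+|x|)^{-5}(1+|y|)^{-5}$ on $\R^2\times\R^2$, which proves (2$^\circ$). Theorem~\ref{thm:covar} and dominated convergence give (1$^\circ$).
\end{proof}

\subsection{The limiting process}
To work modulo constants, fix $\psi\in\cS$ with $\int\psi=1$, and let $R\phi=\phi-(\int\phi)\psi$. Let $X_0$ be the Gaussian free field, that is, the centered Gaussian field on $\{\phi\in\cS:\int\phi=0\}$ with covariance kernel $\Gamma_0(x-y)$. Let $W$ be an independent space-time white noise. The limit in \cite{Chen} is built from the continuous $\cS'$-valued process
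\begin{align}\label{def:X}
X_t(\phi)=X_0(Q_t*R\phi)+\int_0^t\!\int_{\R^2}(Q_{t-r}*R\phi)(x)\,W(\d x,\d r).
\end{align}
This is the mild solution of \eqref{SHE} started from $X_0$, tested against $R\phi$; see \cite[Chapter~5]{Walsh}. For $0\le s\le t$, \eqref{Gamma} gives $\Gamma_{s+t}+\int_0^sQ_{s+t-2r}\,\d r=\Gamma_{t-s}$, and so
\begin{align}\label{cov:X}
\Cov[X_s(\phi_1);X_t(\phi_2)]=\iint R\phi_1(x)R\phi_2(y)\Gamma_{|t-s|}(x-y)\,\d x\,\d y,\qquad s,t\ge0.
\end{align}
In particular, $X$ is stationary.

\begin{thm}\label{thm:process}
As $N\to\infty$, the processes $(\zeta_t^N\circ R;\,t>0)$ converge in law to $(X_{1/t};\,t>0)$ in $C((0,\infty),\cS')$ with the topology of locally uniform convergence, and hence in $D((0,\infty),\cS')$.
\end{thm}

The one remaining ingredient is the following bound, which is proved in Section~\ref{sec:tight}.

\begin{prop}\label{prop:incr}
For all $\phi\in\cS$, $N\ge1$ and $T_0\le s\le t\le T_1$,
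\[
\E\big[|\zeta_t^N(\phi)-\zeta_s^N(\phi)|^2\big]\le C(\phi)(t-s).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:process}]
All the processes are centered Gaussian, and $\int R\phi=0$. So the finite-dimensional distributions converge by Theorem~\ref{thm:weak} (1$^\circ$) and \eqref{cov:X}. By Proposition~\ref{prop:incr} and Gaussianity, the increments of $\zeta^N(R\phi)$ have fourth moments at most $C(R\phi)(t-s)^2$. Kolmogorov's criterion \cite[Theorem~XIII.1.8]{RY} shows that these real processes are tight in $C([T_0,T_1],\R)$.

Mitoma's theorem \cite[Theorem~3.1]{Mitoma} states that a sequence of laws on $C([T_0,T_1],\cS')$ is tight if, for each $\phi\in\cS$, its images under $\omega\mapsto\omega_\cdot(\phi)$ are tight on $C([T_0,T_1],\R)$. Apply it on the intervals $[1/k,k]$, $k\ge2$, with summable exceptional probabilities. By Tychonoff's theorem, the laws of $\zeta^N\circ R$, together with the proposed limit, are tight on $C((0,\infty),\cS')$. On a compact set, every continuous functional is a uniform limit of bounded continuous functions of finitely many coordinates $\omega_t(\phi)$, by the Stone--Weierstrass theorem. Convergence in law therefore follows from that of the finite-dimensional distributions.
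\end{proof}

\section{Tightness of the rescaled field}\label{sec:tight}
In this section we prove Proposition~\ref{prop:incr}. The sum in \eqref{def:tested} changes with $t$ for two reasons: the field evolves, and the squares move. The next lemma collects both effects in one test function.

Fix $\phi\in\cS$. With $u_j=u_j(x,t)$ and $\vep=\vep_t$, define
\begin{align}\label{def:g}
g_t^N(x)=\1_{D_N}(x)\sum_{j=1}^2\Big\{(\lfloor u_j\rfloor+1)\big[\phi(x+\vep e_j)-\phi(x)\big]-\vep u_j\,\partial_j\phi(x)\Big\}.
\end{align}

\begin{lem}\label{lem:Ito}
Let $N\ge1$ and $T_0\le s\le t\le T_1$.
\smallskip

\noindent{\rm(1$^\circ$)} $|g_t^N(x)|\le C(\phi)(1+|x|)^{-5}$ for all $x\in\R^2$.
\smallskip

\noindent{\rm(2$^\circ$)} $\int g_t^N=0$.
\smallskip

\noindent{\rm(3$^\circ$)} Almost surely,
\begin{align}\label{Ito}
\zeta_t^N(\phi)-\zeta_s^N(\phi)=\int_s^t\zeta_r^N(g_r^N)\,\frac{\d r}r+\sum_{m\in\Z_+^2}\int_s^t[\phi]_r(m)\,\d_rB_{Nr}(m).
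\end{align}
\end{lem}

\begin{proof}
(1$^\circ$). The $j$-th summand in \eqref{def:g} equals
\begin{align}\label{Taylor}
u_j\big[\phi(x+\vep e_j)-\phi(x)-\vep\partial_j\phi(x)\big]+(\lfloor u_j\rfloor+1-u_j)\big[\phi(x+\vep e_j)-\phi(x)\big].
\end{align}
Since $\vep\le1/T_0$, Taylor's theorem bounds the two square brackets by $C(\phi)\vep^2(1+|x|)^{-6}$ and $C(\phi)\vep(1+|x|)^{-6}$, respectively. It remains to note that $0<\lfloor u_j\rfloor+1-u_j\le1$ and
\begin{align}\label{scale}
\vep^2u_j=t^{-1}(1+N^{-1/2}x_j).
\end{align}

\noindent(2$^\circ$). Differentiating \eqref{cell}, with $t\partial_t\vep=-\vep$, gives
\[
t\partial_t[\phi]_t=-\sum_{j=1}^2\big[\phi+\vep u_j\partial_j\phi\big]_t.
\]
The transpose of $A$ is $A^\top f(m)=\sum_j\{(m_j+1)f(m+e_j)-m_jf(m)\}$. On the square indexed by $m$ we have $\lfloor u_j\rfloor=m_j$, and translating this square by $\vep e_j$ gives the square indexed by $m+e_j$. Hence
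\[
A^\top[\phi]_t=\sum_{j=1}^2\big[(\lfloor u_j\rfloor+1)\phi(\cdot+\vep e_j)-\lfloor u_j\rfloor\phi\big]_t.
\]
Adding the last two displays, we obtain
\begin{align}\label{key}
t\partial_t[\phi]_t+A^\top[\phi]_t=[g_t^N]_t.
\end{align}
Now sum over $m\in\Z_+^2$, using the rapid decay noted after \eqref{cell}. The first term contributes zero because $\sum_m[\phi]_t(m)=\int_{D_N}\phi$ does not depend on $t$. The second contributes zero because $A$ annihilates constants. The right-hand side sums to $\int g_t^N$.
\smallskip

\noindent(3$^\circ$). By \eqref{SDE:Z} and the product rule, for each $m$,
\[
\d_r\big([\phi]_r(m)Z_{Nr}(m)\big)=\Big\{r\partial_r[\phi]_r(m)\,Z_{Nr}(m)+[\phi]_r(m)\,AZ_{Nr}(m)\Big\}\frac{\d r}r+[\phi]_r(m)\,\d_rB_{Nr}(m).
\]
Integrate over $[s,t]$ and sum over $m$. By \eqref{var:Z} and the same rapid decay, all the series converge absolutely in $L^2$, uniformly in $r$. So we may move $A$ onto $[\phi]_r$, and \eqref{key} gives \eqref{Ito}.
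\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:incr}]
Lemma~\ref{lem:Ito} (1$^\circ$), (2$^\circ$) and Theorem~\ref{thm:weak} (2$^\circ$) show that $\E[\zeta_r^N(g_r^N)^2]\le C(\phi)$ for $r\in[s,t]$. Hence the first term on the right-hand side of \eqref{Ito} has second moment at most $C(\phi)(t-s)^2$. By It\^o's isometry and the Cauchy--Schwarz inequality on each square, the other term has second moment
\[
N\int_s^t\sum_m[\phi]_r(m)^2\,\d r\le N\int_s^t\vep_r^2\,\|\phi\|_{L^2}^2\,\d r=\Big(\frac1s-\frac1t\Big)\|\phi\|_{L^2}^2.
\]
Both quantities are at most $C(\phi)(t-s)$.
\end{proof}

\begin{rmk}
The decomposition \eqref{Ito} also explains the inversion of time. By \eqref{Taylor} and \eqref{scale}, $r^{-1}g_r^N\to r^{-2}\Delta\phi/2$ as $N\to\infty$, while the martingale gains variance at a rate tending to $r^{-2}\|\phi\|_{L^2}^2$. These are the drift and the noise of \eqref{SHE} for the clock $r^{-2}\d r=\d(-1/r)$. The sign is immaterial, since $X$ is reversible by \eqref{cov:X}.
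\end{rmk}

\begin{thebibliography}{99}

\bibitem{BC} A.~Borodin and I.~Corwin. Macdonald processes. \emph{Probab. Theory Related Fields} {\bf 158} (2014), 225--400.

\bibitem{BCF} A.~Borodin, I.~Corwin and P.~L.~Ferrari. Anisotropic $(2+1)$d growth and Gaussian limits of $q$-Whittaker processes. \emph{Probab. Theory Related Fields} {\bf 172} (2018), 245--321. arXiv:1612.00321.

\bibitem{BCT} A.~Borodin, I.~Corwin and F.~L.~Toninelli. Stochastic heat equation limit of a $(2+1)$d growth model. \emph{Comm. Math. Phys.} {\bf 350} (2017), 957--984.

\bibitem{BF} A.~Borodin and P.~L.~Ferrari. Anisotropic growth of random surfaces in $2+1$ dimensions. \emph{Comm. Math. Phys.} {\bf 325} (2014), 603--684.

\bibitem{Chen19} Y.-T.~Chen. Rescaled Whittaker driven stochastic differential equations converge to the additive stochastic heat equation. \emph{Electron. J. Probab.} {\bf 24} (2019), no.~36, 1--33.

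\bibitem{Chen} Y.-T.~Chen. Convergences of the rescaled Whittaker stochastic differential equations and independent sums. \emph{Ann. Appl. Probab.} {\bf 32} (2022), 2914--2966. arXiv:1910.05333.

\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem{HS} R.~A.~Holley and D.~W.~Stroock. Generalized Ornstein--Uhlenbeck processes and infinite particle branching Brownian motions. \emph{Publ. Res. Inst. Math. Sci.} {\bf 14} (1978), 741--788.

\bibitem{KL} C.~Kipnis and C.~Landim. \emph{Scaling Limits of Interacting Particle Systems}. Springer, 1999.

\bibitem{Mitoma} I.~Mitoma. Tightness of probabilities on $C([0,1];\mathcal S')$ and $D([0,1];\mathcal S')$. \emph{Ann. Probab.} {\bf 11} (1983), 989--999.

\bibitem{NIST} F.~W.~J.~Olver, D.~W.~Lozier, R.~F.~Boisvert and C.~W.~Clark (eds.). \emph{NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.

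\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.

\bibitem{Walsh} J.~B.~Walsh. An introduction to stochastic partial differential equations. In \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV--1984}, Lecture Notes in Math. {\bf 1180}, 265--439. Springer, 1986.

\bibitem{Wolf} D.~E.~Wolf. Kinetic roughening of vicinal surfaces. \emph{Phys. Rev. Lett.} {\bf 67} (1991), 1783--1786.

\end{thebibliography}
\end{document}
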